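\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\RES}{\mathsf{Res}}
\newcommand{\BinC}{\mathsf{Bin\mbox{-}Clique}^n_k}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ER}{\mathcal{G}^n_{k,\epsilon}}
\newcommand{\COL}{\mathcal{H}^n_k}
\newcommand{\Ex}{\mathbb{E}}

\title{A short proof of the $\RES(s)$ lower bound\\
for the binary $k$-Clique Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider refutations in $\RES(s)$, the extension of Resolution to $s$-DNFs,
of the $k$-Clique Principle in its binary encoding. The main theorem of
Dantchev, Galesi and Martin \cite{DGM} is that, for
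$s\leq\frac12\log\log n$, some graphs require refutations of size
$n^{\Omega(k)}$; written out, their exponent is $\frac{k-1}{576s}$. We give a
short and self-contained proof, with exponent $\frac{k-1}{30s}$ and for all
$s\leq(\log n)^{1/3}$. The hard graphs come from a random colouring. For
Erd\H{o}s--R\'enyi graphs the same proof gives exponent $\Omega(k/s^2)$,
whereas the revised analysis in \cite{DGGM} loses a factor doubly exponential
in $s$.

The proof applies a single random restriction and counts the minimal partial
assignments that falsify a line. It needs no induction on $s$, no
transformation of refutations and no size-width tradeoff. Finally we show that
the exponent has to decrease with $s$ in any argument that, like ours and that
of \cite{DGM}, uses only an extension property of the graph.
\end{abstract}

\section{Introduction}

Let $G$ be a graph whose vertices are divided into $k$ blocks of size $n$. The
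statement that $G$ has a clique meeting every block can be written as a CNF in
two natural ways. The \emph{unary} encoding has a variable for each vertex.
The \emph{binary} encoding $\BinC(G)$ has $\log n$ variables for each block,
which spell out the name of the vertex chosen there. If $G$ has no $k$-clique,
exhaustive search refutes either formula in size $n^{O(k)}$, and one asks
whether a given proof system can do substantially better.

For the unary encoding on random graphs, $n^{\Omega(k)}$ lower bounds hold in
treelike \cite{BGL} and in regular \cite{ABRLNR} Resolution, and Atserias
\cite{Atserias} recently constructed graphs that are as hard for general
Resolution. For the binary encoding, the Resolution lower bound is due to
Lauria, Pudl\'ak, R\"odl and Thapen \cite{LPRT}. Dantchev, Galesi and Martin
\cite{DGM} extended it to Kraj\'{\i}\v{c}ek's system $\RES(s)$ \cite{Kra}.
Their motivation was that a lower bound for the binary encoding in
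$\RES(\log n)$ implies one for the unary encoding in Resolution. The binary
formulas have since been studied in Cutting Planes and in Resolution over
parities \cite{REGJR}. The present paper is about the theorem of \cite{DGM}.

\subsection{Contributions}

Theorem~1 of \cite{DGM} states that for $k>1$ and $1<s\leq\frac12\log\log n$
there exists a graph $G$ such that $\RES(s)$ refutations of $\BinC(G)$ have
size $n^{\Omega(k)}$. The hidden constant depends on $s$: the theorem is
deduced, for $k\leq\log n$, from the explicit bound
\begin{equation}\label{eq:old}
n^{\frac{k-1}{24^2s}}
\end{equation}
of \cite[Corollary~1]{DGM}. We prove the theorem in this explicit form, with a
better constant and in a wider range. For $2\leq k\leq 2^{\sqrt{\log n}}$ and
$1\leq s\leq(\log n)^{1/3}$, Theorem~\ref{thm:main} gives the lower bounds
\begin{itemize}
\item $n^{\frac{k-1}{30s}}$, when the vertices get random colours from $[k-1]$
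and the edges between blocks join vertices of different colours;
\item $n^{\frac{k-1}{7200s^2}}$, when $G$ is the multipartite
Erd\H{o}s--R\'enyi graph used in \cite{DGM}.
\end{itemize}

We do not obtain the exponent of \eqref{eq:old} for the Erd\H{o}s--R\'enyi
graph itself. The argument in \cite{DGM} aims at this, but its inductive step
uses the equality $(1-2^{-s^2-3s})^r=n^{-r}$, which does not hold. The expanded
version by Dantchev, Galesi, Ghani and Martin \cite{DGGM} proves instead a
bound $n^{\Omega(k)/\mathrm{d}(s)}$, where $\mathrm{d}$ is doubly exponential
and $s=o((\log\log n)^{1/3})$. Our second bound replaces $\mathrm{d}(s)$ by
$s^2$.

Nor do we obtain an exponent independent of $s$. Theorem~\ref{thm:upper} shows
that the property of $G$ used here and in \cite{DGM} cannot give one: an
explicit graph with this property has refutations of size
$n^{O(1)+2k\log(s+1)/s}$.

\subsection{Techniques and Organization}

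The proofs in \cite{DGM,DGGM} descend from $\RES(s)$ to Resolution one level
at a time. At each level a fresh random restriction removes the lines of large
covering number, which requires an analysis of dependent events, and the
refutation is then rebuilt with shorter terms. In \cite{DGM} the descent ends
with a width lower bound and the size-width tradeoff. The general methods for
$\RES(s)$ also pass to another system, either to narrow Resolution \cite{SBI}
or to Polynomial Calculus \cite{Pang}.

We leave the refutation as it is. Given a restriction $\rho$, we assign to each
line a weight, to which every minimal way of falsifying the line by setting $t$
further variables contributes $2^t$. An Adversary argument shows that, for most
$\rho$, some line has large weight (Lemma~\ref{lem:adv}). A counting argument
shows that every $s$-DNF has expected weight at most $1$
(Lemma~\ref{lem:weight}). So there must be many lines.

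Both ingredients have clear ancestors. The extension property and Adversary's
strategy follow \cite{LPRT,DGM}, and we present the strategy as a family of
partial assignments as in \cite{AD}. Lemma~\ref{lem:weight} is a form of
H\aa stad's Switching Lemma for minterms \cite{Has}, and we prove it in full.
The proof uses the random ordering from the Satisfiability Coding Lemma of
Paturi, Pudl\'ak and Zane \cite{PPZ}, a lemma which Moss\'e, Sha and Tan
\cite{MST} extended to partial assignments. It also compares the probabilities
of a restriction and of its extension, as in Razborov's proof of the Switching
Lemma (see \cite{Tha}). Switching lemmas were first applied to $\RES(s)$ in
\cite{SBI}. What makes our proof short is that minimal falsifying assignments
are exactly what Adversary has to remember, and that they can be counted
directly.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:clique} contains
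the whole proof of the lower bound. Section~\ref{sec:upper}, which that proof
does not use, gives the upper bound.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. A \emph{term} is a conjunction of literals, and an
\emph{$s$-DNF} is a disjunction of terms having at most $s$ literals each.
Order and repetition are ignored. The system $\RES(s)$ has the rules of
$\wedge$-introduction and cut,
\[
\frac{\D_1\vee\bigwedge_{j\in J_1}l_j\qquad \D_2\vee\bigwedge_{j\in J_2}l_j}
     {\D_1\vee\D_2\vee\bigwedge_{j\in J_1\cup J_2}l_j},
\qquad\qquad
\frac{\D_1\vee\bigvee_{j\in J}l_j\qquad \D_2\vee\bigwedge_{j\in J}\neg l_j}
     {\D_1\vee\D_2},
\]
and two rules of weakening,
\[
\frac{\D}{\D\vee\bigwedge_{j\in J}l_j},
\qquad\qquad
\frac{\D\vee\bigwedge_{j\in J_1\cup J_2}l_j}{\D\vee\bigwedge_{j\in J_1}l_j}.
\]
A \emph{refutation} of a CNF is a sequence of $s$-DNFs, called \emph{lines},
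which ends with the empty clause and in which each line is an axiom or is
\emph{derived} by a rule from earlier lines. The \emph{axioms} are the clauses
of the CNF and, as is customary, the tautologies $l\vee\neg l$. (The latter are
not listed in \cite{DGM}; allowing them only strengthens the lower bound.) The
\emph{size} of a refutation is the number of its derived lines.

A \emph{restriction} $\rho$ gives each variable a value in $\{0,1,*\}$.
Variables with value $*$ are \emph{free} and the others are \emph{set}. We
write $|\rho|$ for the number of set variables, and $\rho\subseteq\tau$ if
$\tau$ extends $\rho$. A restriction \emph{falsifies} a formula if all its
total extensions make the formula false. For a DNF, this means that it makes
some literal false in every satisfiable term. The lower bound uses only the
following property of the rules.

\begin{fact}\label{fact:local}
For every inference there is a set $X$ of at most $s$ variables such that any
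restriction which sets $X$ and falsifies the conclusion also falsifies a
premise.
\end{fact}
\begin{proof}
Let $X$ consist of the variables of the displayed literals $l_j$. The side
formulas $\D,\D_1,\D_2$ are part of the conclusion, so they are falsified.
Hence the restriction determines the truth value of each premise, and by
soundness one of these values is false.
\end{proof}

\section{The binary encoding of $k$-Clique}\label{sec:clique}

Let $n=2^m$. Our graphs have $k$ \emph{blocks} of vertices
$V_i=\{i\}\times\{0,1\}^m$, for $i\in[k]$, and no edges inside a block. The
\emph{variables of block $i$} are $\omega_{i,1},\ldots,\omega_{i,m}$. Writing
$\omega^1$ for $\omega$ and $\omega^0$ for $\neg\omega$, the formula $\BinC(G)$
has the clause
\[
\bigvee_{h\in[m]}\omega_{i,h}^{1-a_h}\ \vee\ \bigvee_{h\in[m]}\omega_{j,h}^{1-b_h}
\]
for every two non-adjacent vertices $(i,a)$ and $(j,b)$ with $i\neq j$. It is
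unsatisfiable exactly when $G$ has no $k$-clique. A vertex $(i,a)$ is
\emph{consistent} with a restriction $\rho$ if
$\rho(\omega_{i,h})\in\{a_h,*\}$ for all $h\in[m]$.

We use two distributions on graphs. In $\COL$, each vertex independently
receives a uniform colour from $[k-1]$, and two vertices of different blocks
are adjacent when their colours differ. In $\ER$, where $0<\epsilon<1$ is
fixed, two vertices of different blocks are adjacent independently with
probability $n^{-2(1+\epsilon)/(k-1)}$.

\subsection{$\RES(s)$ lower bounds for $\BinC$}

Throughout this subsection we assume
\begin{equation}\label{eq:range}
2\leq k\leq 2^{\sqrt m},\qquad 1\leq s\leq m^{1/3},\qquad
d=\Big\lfloor\frac{m}{28s}\Big\rfloor .
\end{equation}
We take $n$ sufficiently large; all estimates are uniform in $k$ and $s$. In
particular $m\geq 420s(s+1)$, so that
\begin{equation}\label{eq:d}
d-s\ \geq\ \frac{m}{30s}\ \geq\ \frac{m^{2/3}}{30}.
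\end{equation}

\begin{definition}
Let $r\geq1$ be an integer. A graph is \emph{$(r,d)$-extendible} if for every
$i\in[k]$, every set $U$ of fewer than $r$ vertices outside $V_i$, and every
restriction $\sigma$ leaving at least $d$ variables of block $i$ free, some
vertex of $V_i$ is consistent with $\sigma$ and adjacent to all of $U$.
\end{definition}

\begin{lemma}[Extension Lemma]\label{lem:ext}
Let $G\sim\COL$ and $r=k-1$, or let $G\sim\ER$ and
$r=\lceil\frac{k-1}{240s}\rceil$. With probability $1-o(1)$, the graph $G$ is
$(r,d)$-extendible and has no $k$-clique.
\end{lemma}
\begin{proof}
Fix $i$, $U$ and $\sigma$, and in the first model fix also the colours of $U$.
The vertices of $V_i$ are then common neighbours of $U$ independently, each
with probability at least $2^{-d/2}$. Indeed, in the first model $U$ misses a
colour, so the probability is at least $1/k\geq2^{-\sqrt m}$. In the second it
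is at least $n^{-4|U|/(k-1)}\geq2^{-m/(60s)}$. Both are at least $2^{-d/2}$ by
\eqref{eq:d}.

At least $2^d$ vertices of $V_i$ are consistent with $\sigma$, so the
probability that none is a common neighbour is at most $\exp(-2^{d/2})$. There
are at most $k\,(kn+1)^k\,3^m=2^{O(km)}$ choices for $i$, $U$ and the values of
$\sigma$ on block $i$. Since $km=o(2^{d/2})$ by \eqref{eq:range} and
\eqref{eq:d}, the union bound gives extendibility.

In the first model there is no $k$-clique because there are only $k-1$
colours. In the second the expected number of $k$-cliques is
$n^k\cdot n^{-(1+\epsilon)k}=o(1)$.
\end{proof}

Let $p=\frac1{7s}$ and $q=\frac{1-p}2$. Let $\mu$ be the distribution on
restrictions in which the variables independently take the values $*,0,1$ with
probabilities $p,q,q$.

\begin{definition}
For a DNF $\D$ and a restriction $\rho$, let $M(\D,\rho)$ be the set of
restrictions that are minimal under $\subseteq$ among those which extend $\rho$
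and falsify $\D$. The \emph{weight} of $\D$ under $\rho$ is
\[
W(\D,\rho)=\sum_{\tau\in M(\D,\rho)}2^{|\tau|-|\rho|}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range} and let $n$ be sufficiently large. If $G$ is
$(r,d)$-extendible, then every $\RES(s)$ refutation of $\BinC(G)$ has size at
least $n^{r/(30s)}$. In particular, with probability $1-o(1)$, the formula
$\BinC(G)$ is unsatisfiable and requires $\RES(s)$ refutations of size at least
\[
n^{\frac{k-1}{30s}}\quad\mbox{for $G\sim\COL$},
\qquad\qquad
n^{\frac{k-1}{7200s^2}}\quad\mbox{for $G\sim\ER$}.
\]
\end{theorem}
\begin{proof}
Let $\D_1,\ldots,\D_S$ be the derived lines of a refutation, and draw
$\rho\sim\mu$. The number of free variables in a block is binomial with mean
$pm\geq4d$. By the Chernoff bound, the probability that some block has fewer
than $2d$ free variables is at most $ke^{-pm/8}\leq\frac12$. When no block
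does, Lemma~\ref{lem:adv} below gives a line $\D_j$ of weight at least
$2^{rd-s+1}$. By Lemma~\ref{lem:weight} below, each line has expected weight at
most $1$. Therefore, using \eqref{eq:d},
\[
S\ \geq\ \Ex_{\rho\sim\mu}\Big[\sum_{j=1}^S W(\D_j,\rho)\Big]
\ \geq\ 2^{rd-s}\ \geq\ 2^{r(d-s)}\ \geq\ n^{r/(30s)} .
\]
The two particular bounds follow by Lemma~\ref{lem:ext}.
\end{proof}

\begin{lemma}[Adversary Lemma]\label{lem:adv}
Let $G$ be $(r,d)$-extendible and let $\rho$ leave at least $2d$ variables free
in every block. Then every $\RES(s)$ refutation of $\BinC(G)$ has a derived
line $\D$ such that $|\tau|-|\rho|>rd-s$ for some $\tau\in M(\D,\rho)$.
\end{lemma}
\begin{proof}
Let $\tau\supseteq\rho$. Call a block \emph{tight} if $\tau$ leaves fewer than
$d$ of its variables free. Call $\tau$ \emph{safe} if there is a clique $U$
consisting of one vertex, consistent with $\tau$, from each tight block. Safe
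restrictions have three properties.

\begin{enumerate}
\item[(a)] \emph{$\rho$ is safe. If $\tau$ is safe and
$\rho\subseteq\sigma\subseteq\tau$, then $\sigma$ is safe.}

No block is tight for $\rho$, and freeing variables neither creates tight
blocks nor destroys consistency.

\item[(b)] \emph{A safe $\tau$ falsifies no axiom.}

To falsify the clause of a non-adjacent pair $u,v$, it would have to set both
their blocks completely, spelling out $u$ and $v$. Then $u$ and $v$ would both
lie in the clique $U$. A tautology is never falsified.

\item[(c)] \emph{If $\tau$ is safe and $|\tau|-|\rho|<rd$, then any free
variable $x$ can be set so that the result is safe.}

Each tight block contributes more than $d$ to $|\tau|-|\rho|$, so $|U|<r$. If
the block of $x$ is tight, let $v$ be its vertex in $U$. Otherwise,
extendibility gives a vertex $v$ of this block which is consistent with $\tau$
and adjacent to all of $U$. Set $x$ to the corresponding bit of $v$. Then $U$
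or $U\cup\{v\}$ shows that the result is safe.
\end{enumerate}

Let $\D$ be the first line that is falsified by some safe restriction. It
exists because $\rho$ falsifies the empty clause, and it is a derived line by
(b). Let $\tau$ be a minimal safe restriction falsifying $\D$. By (a),
$\tau\in M(\D,\rho)$. Suppose that $|\tau|-|\rho|\leq rd-s$, and let $X$ be the
set given by Fact~\ref{fact:local} for the inference of $\D$. At most $s$
applications of (c) extend $\tau$ to a safe restriction that sets $X$. This
restriction falsifies a premise of $\D$, contrary to the choice of $\D$.
\end{proof}

\begin{lemma}[Weight Lemma]\label{lem:weight}
Every $s$-DNF $\D$ satisfies $\Ex_{\rho\sim\mu}[W(\D,\rho)]\leq1$.
\end{lemma}
\begin{proof}
Delete the unsatisfiable terms of $\D$, and let $F$ be the set of restrictions
that falsify $\D$. Call a variable $x$ \emph{critical} for $\tau\in F$ if
freeing $x$ takes $\tau$ out of $F$. In that case $\D$ has a term $T_x$ in
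which the only literal made false by $\tau$ is the one on $x$. Let $c(\tau)$ be
the number of critical variables.

If $\tau\in M(\D,\rho)$, then by minimality $\rho$ is obtained from $\tau$ by
freeing some number $t$ of critical variables, and
$\mu(\rho)=\mu(\tau)(p/q)^t$. Exchanging the order of summation gives
\begin{equation}\label{eq:swap}
\Ex_{\rho\sim\mu}[W(\D,\rho)]
\ \leq\ \sum_{\tau\in F}\mu(\tau)\sum_{t}\binom{c(\tau)}{t}\Big(\frac{2p}{q}\Big)^{t}
\ =\ \sum_{\tau\in F}\mu(\tau)\Big(1+\frac{2p}{q}\Big)^{c(\tau)}
\ \leq\ \sum_{\tau\in F}\mu(\tau)\,2^{c(\tau)/s},
\end{equation}
since $\frac{2p}q=\frac4{7s-1}\leq\frac2{3s}\leq\frac{\ln2}s$. To see that the
last sum is at most $1$, it suffices to give a random process that outputs each
$\tau\in F$ with probability at least $\mu(\tau)2^{c(\tau)/s}$.

Order the variables uniformly at random and give them values one at a time.
Call the current variable \emph{forced} if it is the last variable of some term
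that has no false literal so far. A forced variable gets the value that
falsifies the first such term of $\D$. Any other variable gets $*,0,1$ with
probabilities $p,q,q$.

Fix $\tau\in F$ and an ordering. As long as the values chosen agree with
$\tau$, a forced value also agrees with $\tau$, because $\tau$ falsifies every
term. So, given the ordering, the output is $\tau$ with probability
$\mu(\tau)q^{-f}\geq\mu(\tau)2^f$, where $f$ is the number of variables forced
in the run that produces $\tau$. A critical variable $x$ is forced in this run
whenever it comes last among the variables of $T_x$, which happens for at least
a $1/s$ fraction of the orderings. Thus $\Ex[f]\geq c(\tau)/s$, and by
convexity $\tau$ is output with probability at least
$\mu(\tau)\Ex[2^f]\geq\mu(\tau)2^{c(\tau)/s}$.
\end{proof}

\section{The dependence on $s$}\label{sec:upper}

Let $H$ be defined like a graph from $\COL$, except that the colour of $(i,a)$
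is the number of ones in $a$, modulo $k-1$. It has no $k$-clique. Any $k-2$
free variables in a block suffice to reach every colour, so $H$ is
$(k-1,d)$-extendible whenever $d\geq k-2$. For fixed $k$ this is stronger than
the extension property used in \cite{DGM}. Theorem~\ref{thm:main} gives the
lower bound $n^{(k-1)/(30s)}$ for this explicit graph when $k\leq d+2$. We now
show that the exponent is correct up to a factor $O(\log(s+1))$ and an additive
constant.

\begin{theorem}\label{thm:upper}
For $2\leq k\leq\log n$ and $1\leq s\leq\log n$, the formula $\BinC(H)$ has a
$\RES(s)$ refutation of size $n^{O(1)+2k\log(s+1)/s}$.
\end{theorem}
\begin{proof}
Split the variables of each block into $\lceil m/s\rceil$ nonempty groups of
size at most $s$. There are $L\leq2km/s$ groups in all. For an assignment $a$
to some variables, let $T_a$ be the term describing $a$, and let $C_a$ be the
clause $\neg T_a$. For $0\leq w\leq s$, let $\D_{j,w}$ be the disjunction of
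the terms $T_a$ over all assignments $a$ to group $j$ whose number of ones is
not $w$. For $\ell=L,L-1,\ldots,0$ we derive all the lines
\[
\E=\D_{1,w_1}\vee\cdots\vee\D_{\ell,w_\ell},
\]
each in $n^{O(1)}$ steps. There are at most
$2(s+1)^L\leq2n^{2k\log(s+1)/s}$ such lines, and the last is empty.

Let $\ell=L$. The numbers $w_j$ prescribe a colour for each block, and two
blocks get the same colour. Let $b$ be an assignment to these two blocks. If
$b$ has the prescribed number of ones in each of their groups, then $C_b$ is an
axiom. Otherwise $\E$ contains $T_a$, where $a$ is the part of $b$ in some
group, and $C_a\vee T_a$ follows from tautologies by $\wedge$-introduction. In
both cases weakening gives $\E\vee C_b$. Cutting on the $2m$ variables of the
two blocks gives $\E$.

Let $\ell<L$, and let $a$ be an assignment to group $\ell+1$ with $w$ ones. We
already have $\E\vee\D_{\ell+1,w}$. For each term $T_{a'}$ of $\D_{\ell+1,w}$
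we have $a'\neq a$, so $C_a\vee C_{a'}$ follows from a tautology by weakening.
Cutting these clauses against the terms $T_{a'}$ gives $\E\vee C_a$. Having
done this for every $a$, we cut on the variables of the group to obtain $\E$.
\end{proof}

\end{document}
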